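\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hv}{\hat{v}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stability of bistable travelling waves under noise]
{Stability of bistable travelling waves under noise: a counterexample and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stannat's stability theorem for travelling waves in stochastic bistable reaction-diffusion
equations rests on a dissipativity inequality in $L^2(\R)$. An explicit example shows that this
inequality is false under the stated hypotheses. We give a short proof that, under the same
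hypotheses, it holds in an explicit equivalent norm, with a rate at least as large as the one
claimed. Stability with and without noise follows.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short route to the stability of the travelling waves studied by Stannat in
\cite{St2}. The main theorem there cannot be proved as it stands, because it is false. We show
this first, and then prove a corrected version for the whole class of reaction terms of
\cite{St2}.

We start from the equation $\partial_t v=\nu v_{xx}+bf(v)$ on $\R$. Rescaling $t$ and $f$ changes
no spatial norm, so we take $\nu=b=1$:
\begin{equation}\label{RDE}
\partial_t v=v_{xx}+f(v).
\end{equation}
Rates in the original units are obtained by multiplying by $\nu$. The function $f\in C^1(\R)$ is
twice differentiable on $[0,1]$ and satisfies the hypotheses of \cite{St2}:
\begin{itemize}
\item[\bf (A1)] $f(0)=f(a)=f(1)=0$ for some $a\in(0,1)$, $f<0$ on $(0,a)$, $f>0$ on $(a,1)$,
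and $f'(0)<0$, $f'(a)>0$, $f'(1)<0$;
\item[\bf (A2)] $\int_0^1f(v)\,dv\ge0$;
\item[\bf (A3)] $f''>0$ on $[0,v_*)$ and $f''<0$ on $(v_*,1]$ for some $v_*\in(a,1)$.
\end{itemize}
Let $\hv(x+ct)$ be the travelling wave (see \cite{HR,FM}). Thus $\hv$ increases from $0$ to $1$,
$c\hv_x=\hv_{xx}+f(\hv)$, and $c\ge0$ by (A2). Let $H=L^2(\R)$, with norm $\|\cdot\|$, and
$V=H^{1,2}(\R)$, with $\|u\|_V^2=\|u\|^2+\|u_x\|^2$. Recall that $\|u\|_\infty\le\|u\|_V$. The
bracket $\langle\cdot,\cdot\rangle$ denotes both the scalar product of $H$ and the pairing of
$V'$ with $V$. Put
\[
p=\hv_x,\qquad \cL u=u_{xx}-cu_x+f'(\hv)u,\qquad \eta=\max_{[0,1]}f' .
\]
Then $\cL p=0$. Also $p>0$, since a zero of $p\ge0$ would be a double zero. Everything will be
expressed through
\[
r=\frac{f(\hv)}{p}=c-\frac{p_x}{p},\qquad q=r_x+r^2-cr,\qquad \kappa=\inf_\R q .
\]

\begin{lemma}\label{lem}
Assume {\rm (A1)--(A3)} and let $0\le s\le c$.
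\begin{itemize}
\item[(i)] The functions $r$ and $r_x$ are bounded, $q(-\infty)=|f'(0)|$ and
$q(+\infty)=|f'(1)|$. The function $e^{-sx}p$ and its first two derivatives decay exponentially
at $\pm\infty$.
\item[(ii)] $r_x>0$, and $\lambda_s:=\inf_\R\,\bigl(r_x+(r-s)^2\bigr)>0$.
\item[(iii)] The operator $B_s=\partial_x+s-r$ is an isomorphism from $V$ onto the orthogonal
complement of $e^{(s-c)x}p$ in $H$, and $\|B_s\phi\|^2\ge\lambda_s\|\phi\|^2$.
\end{itemize}
\end{lemma}

The proof is in Section \ref{secWave}. Since $\lambda_{c/2}=\kappa+c^2/4$, the lemma gives
\begin{equation}\label{kappa0}
\kappa_0:=\min\bigl\{\kappa+\tfrac{c^2}4,\ |f'(0)|,\ |f'(1)|\bigr\}>0,
\qquad \kappa_0\ge\kappa .
\end{equation}

In this notation \cite[Theorem 1.3]{St2} asserts that $\kappa>0$. The central result,
\cite[Theorem 1.5]{St2}, asserts that for all $u\in V$
\begin{equation}\label{claim}
\langle \cL u,u\rangle=\int\bigl(f'(\hv)u^2-u_x^2\bigr)\,dx
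\le-\kappa_*\|u\|_V^2+C_*\langle u,p\rangle^2,
\end{equation}
where
\begin{equation}\label{printed}
\begin{aligned}
\kappa_*&=\frac{\kappa}{\kappa+c^2/4+1+\eta},\\
C_*&=\frac{\kappa+c^2/4}{\kappa}\Bigl((1+\eta)\kappa_*+\frac{c^2}4\Bigr)
\frac{\int e^{-cx}p^2\,dx}{\bigl(\int e^{-cx/2}p^2\,dx\bigr)^2}.
\end{aligned}
\end{equation}
The nonlinear results \cite[Theorems 2.4 and 3.1]{St2} are deduced from \eqref{claim}. The
inequality is also used in later work, for instance in \cite[Example 2.7]{SS}. Both assertions
fail.

\begin{proposition}\label{counter}
For $6\le c<9$ the function
\[
f(v)=\frac{9v(1-v)}{1+9v}\Bigl(c+1-\frac{10}{(1+9v)^2}\Bigr),\qquad 0\le v\le1,
\]
satisfies {\rm (A1)--(A3)}, and its wave has speed $c$. Moreover:
\begin{itemize}
\item[(i)] There is $u\in V$ with $\langle u,p\rangle=0$ and $\langle\cL u,u\rangle>0$. Hence
\eqref{claim} fails for every choice of $\kappa_*\ge0$ and $C_*\in\R$.
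\item[(ii)] $\kappa\le-\frac12$ if $c=\frac{17}2$, and $\kappa\ge\frac34$ if $c=6$.
\end{itemize}
\end{proposition}

The proof is in Section \ref{secWave}. The case $c=6$ shows that \eqref{claim} is not rescued by
assuming $\kappa>0$. What has to change is the scalar product. The following is our main result.

\begin{theorem}\label{main}
Assume {\rm (A1)--(A3)}. Let $m>0$ and $0<k<\min\{\kappa_0,m\|p\|^2\}$. There are constants
$M\ge1$, $\kappa_1>0$ and a bounded symmetric operator $\Lambda$ on $H$, which is also bounded on
$V$, with the following properties. The norm $\|u\|_*=\langle u,\Lambda u\rangle^{1/2}$ satisfies
$\|u\|\le\|u\|_*\le M\|u\|$, and for all $u\in V$
\begin{equation}\label{gap}
\langle\cL u,\Lambda u\rangle\le-k\|u\|_*^2-\kappa_1\|u\|_V^2
+m\langle u,p\rangle\langle\Lambda u,p\rangle .
\end{equation}
\end{theorem}

The proof, with formulas for $\|\cdot\|_*$, $M$ and $\kappa_1$, is in Section \ref{secMain}. With
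$\Lambda$ replaced by the identity, \eqref{gap} has the form \eqref{claim}. Nothing is lost in the
rate. Indeed, if $\kappa>0$, the constants \eqref{printed} satisfy $\kappa_*<\kappa\le\kappa_0$
and, by the Cauchy--Schwarz inequality, $\kappa_*<C_*\|p\|^2$. So $k=\kappa_*$ is admissible for
every $m\ge C_*$.

\begin{example}
For $f(v)=v(1-v)(v-a)$ with $0<a<\frac12$ one has $p=\hv(1-\hv)/\sqrt2$,
$c=\sqrt2(\frac12-a)$ and $q=(\hv-a)^2+a(1-a)$. Hence
$\kappa_0=\min\{a,\frac18+\frac12a(1-a)\}$. For $a\le(\sqrt2-1)/2$ this equals $|f'(0)|$ and is
optimal. Indeed, wide normalized bumps far to the left satisfy $\|\cL u-f'(0)u\|\to0$ and
$\langle u,p\rangle\to0$, so \eqref{gap} forces $k\le|f'(0)|$.
\end{example}

For slow waves the same lemma gives the inequality in the original scalar product.

\begin{theorem}\label{slow}
Assume {\rm (A1)--(A3)} and $\kappa>c^2/4$. Put $\varepsilon=c/(2\sqrt\kappa)$ and
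$\kappa'=(1-\varepsilon)\kappa$. Then \eqref{claim} holds with $\kappa_*$ and $C_*$ replaced by
\[
\kappa_*'=\frac{\kappa'}{\kappa'+1+\eta},\qquad
C_*'=\frac{(1+\eta)(\kappa+c^2/4)}{(1-\varepsilon)(\kappa'+1+\eta)\|p\|^2}.
\]
If $c=0$, the condition $\kappa>c^2/4$ always holds and these are the constants \eqref{printed}.
\end{theorem}

This is also proved in Section \ref{secMain}. The nonlinear consequences are Theorems \ref{det}
and \ref{stoch}. They use the same phase and the same distance as \cite{St2}, but are weaker than
the statements there in three respects. A factor $M$ appears, the exit estimate has a finite time
horizon, and the thresholds for the initial error and the noise involve $\Lambda$. Remarks
\ref{remM} and \ref{remT} show that the first two changes cannot be avoided.

Deterministic stability is classical \cite{FM,Sa,He}, and a spectral gap yields an equivalent
contracting norm by abstract arguments. The point of Theorem \ref{main} is an explicit norm and
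rate, obtained by integration by parts alone. An inequality of the form \eqref{claim} for the
cubic is given in \cite{St1}, and our example does not concern that case. Kr\"uger and Stannat
\cite{KS} work with the unbounded weight $1+e^{-cx}$, which changes the space. Hamster and Hupkes
\cite{HH1,HH2} avoid \eqref{claim} by semigroup methods, starting from spectral stability. They
obtain exponentially long exit times, as does MacLaurin \cite{Ma}.

Our tools have the following sources. The phase equation, the treatment of the remainder and the
argument for $r_x>0$ come from \cite{St1,St2}. Exchanging the two first-order factors of $\cL$ is
the Darboux--Crum method \cite{Cr,De}; see \cite{BJ} for its use in Poincar\'e inequalities.
Exponential weights for waves go back to \cite{Sa}, and weighted estimates for an antiderivative
of the perturbation are familiar from viscous shocks \cite{Go}. The example is built in the
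classical way, by prescribing $\hv_x$ as a function of $\hv$ (compare \cite{HR}).

\subsection{The evolution equation and the phase}

For the nonlinear results we add the growth conditions of \cite{St2}. For some constants
$\eta_1,\eta_2$:
\begin{itemize}
\item[\bf (B1)] $\sup_\R f'<\infty$;
\item[\bf (B2)] $|f(x)-f(y)|\le\eta_1|x-y|(1+x^2+y^2)$ for $x,y\in\R$;
\item[\bf (B3)] $|f(v+u)-f(v)-f'(v)u|\le\eta_2(1+|u|)u^2$ for $v\in[0,1]$, $u\in\R$.
\end{itemize}
They hold in Proposition \ref{counter} if $f$ is extended to $\R$ with bounded $f'$ and $f''$.

We use the standard variational solution, as \cite{St2} does. By \cite[Theorem 1.1]{LR}, for each
$v_0=\hv+u_0$ with $u_0\in H$, equation \eqref{RDE} has a unique solution with
\[
v-\hv\in C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V).
\]
The same holds almost surely, with $v$ adapted, for equation \eqref{SPDE} below. The phase is
defined by
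\begin{equation}\label{phase}
\dot C=c+m\langle v(t)-\hv(\cdot+C),\,p(\cdot+C)\rangle,\qquad C(0)=0 .
\end{equation}
The right-hand side is continuous in $t$. Its derivative in $C$ is bounded by
$m(\|p\|^2+\|v(t)-\hv\|\,\|p_x\|+\|p_x\|_{L^1})$. So \eqref{phase} has a unique global $C^1$
solution, which is adapted if $v$ is.

\section{Stability without noise}\label{secDet}

In this section and the next we assume (A1)--(A3) and (B1)--(B3), and fix $m$, $k$, $\Lambda$,
$M$, $\kappa_1$ as in Theorem \ref{main}. Let $u(t)=v(t,\cdot-C(t))-\hv$, so that
$\|u(t)\|=\|v(t)-\hv(\cdot+C(t))\|$. Since $\dot C=c+m\langle u,p\rangle$, we have
\begin{equation}\label{frame}
\partial_tu=F(u):=\cL u-m\langle u,p\rangle p+R(u),
\end{equation}
where $R(u)=f(\hv+u)-f(\hv)-f'(\hv)u-m\langle u,p\rangle u_x$. By (B3) and
$\|\cdot\|_\infty\le\|\cdot\|_V$,
\[
|\langle R(u),\varphi\rangle|\le
\bigl(\eta_2(1+\|u\|)+m\|p\|\bigr)\|u\|\,\|u\|_V\|\varphi\|_V\qquad(u,\varphi\in V).
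\]
In particular $F(u(\cdot))\in L^2_{\rm loc}([0,\infty);V')$. Put
\[
c_*=\min\Bigl\{1,\ \frac{\kappa_1}{(2\eta_2+m\|p\|)\,\|\Lambda\|_{V\to V}}\Bigr\}.
\]
Taking $\varphi=\Lambda u$ and using \eqref{gap}, we obtain
\begin{equation}\label{diss}
\langle F(u),\Lambda u\rangle\le-k\|u\|_*^2\qquad\text{for }u\in V\text{ with }\|u\|\le c_* .
\end{equation}

\begin{theorem}\label{det}
If $\|u_0\|<c_*/M$, then the solution of \eqref{RDE} satisfies
\[
\|v(t)-\hv(\cdot+C(t))\|\le Me^{-kt}\|u_0\|\qquad(t\ge0),
\]
and $C(t)-ct$ converges as $t\to\infty$.
\end{theorem}

\begin{proof}
As long as $\|u\|\le c_*$, \eqref{diss} gives
$\frac d{dt}\|u\|_*^2=2\langle F(u),\Lambda u\rangle\le-2k\|u\|_*^2$ almost everywhere. Hence
$\|u(t)\|\le Me^{-kt}\|u_0\|<c_*$. By continuity $\|u\|$ never reaches $c_*$. Finally,
$|\dot C-c|\le m\|p\|\,\|u\|$ is integrable.
\end{proof}

\begin{remark}\label{remM}
The factor $M$ cannot be replaced by $1$, as it is in \cite[Theorem 2.4]{St2}. Take $f$ and $u$
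from Proposition \ref{counter}(i), and $u_0=\delta u$. Since $u_0\in V$, the solution is
continuous in $V$. The derivative of its squared distance to $\hv(\cdot+C(t))$ at $t=0$ is
$2\delta^2\langle\cL u,u\rangle+O(\delta^3)$, which is positive for small $\delta>0$.

On the other hand, if Theorem \ref{slow} applies and $m\ge C_*'$, then \eqref{gap} holds with
$\Lambda$ the identity and any $k,\kappa_1>0$ with $k+\kappa_1=\kappa_*'$. Theorems \ref{det} and
\ref{stoch} then hold with $M=1$.
\end{remark}

\section{Stability with noise}

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, and consider
\begin{equation}\label{SPDE}
dv=[v_{xx}+f(v)]\,dt+\Sigma_0(v)\,dW .
\end{equation}
Here $\Sigma_0$ maps $\hv+H$ into the Hilbert--Schmidt operators $L_2(U,H)$ and is Lipschitz with
constant $L$. We assume that
\[
\sigma:=\sup_{y\in\R}\|\Sigma_0(\hv(\cdot+y))\|_{L_2}<\infty,\qquad \sigma+L>0 .
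\]
In the translation invariant setting of \cite{St2}, $\sigma=\|\Sigma_0(\hv)\|_{L_2}$.

Define $u$ as in Section \ref{secDet}. Test \eqref{SPDE} with $\varphi(\cdot+C(t))$, where
$\varphi\in C_c^\infty(\R)$. Since $C$ is adapted and $C^1$, the product rule has no second-order
term, and we get
\[
du=F(u)\,dt+\Sigma\,dW,\qquad \|\Sigma(t)\|_{L_2}\le\sigma+L\|u(t)\|.
\]
Here $\Sigma(t)$ is $\Sigma_0(v(t))$ followed by the translation by $-C(t)$.

The process $u$ is adapted, and almost surely $u$, $F(u)$ and $\Sigma$ are locally square
integrable in time with values in $V$, $V'$ and $L_2(U,H)$. These are the hypotheses of It\^o's
formula for the square of the norm (\cite{KR}; see also \cite[Theorem 4.2.5]{PR}). We apply it in
the Gelfand triple built on $(H,\|\cdot\|_*)$. There the drift is the functional
$\varphi\mapsto\langle F(u),\Lambda\varphi\rangle$, which belongs to $V'$ because $\Lambda$ is
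bounded on $V$. For $X=\|u\|_*^2$ this gives
\begin{equation}\label{ito}
dX=\bigl[2\langle F(u),\Lambda u\rangle+\|\Lambda^{1/2}\Sigma\|_{L_2}^2\bigr]dt
+2\langle\Lambda u,\Sigma\,dW\rangle .
\end{equation}

\begin{theorem}\label{stoch}
Suppose that $2M^2L^2\le k$, and let
\[
T=\inf\{t\ge0:\|v(t)-\hv(\cdot+C(t))\|>c_*\},\qquad
\xi=\frac{kc_*^2}{8M^2(\sigma+Lc_*)^2}.
\]
Then for all $t\ge0$
\[
P(T\le t)\le\frac{M^2}{c_*^2}\bigl(\|u_0\|^2+6\sigma^2te^{-\xi}\bigr).
\]
\end{theorem}

\begin{proof}
We may assume $X(0)\le c_*^2$, since otherwise the bound exceeds $1$. Put
$\bar\sigma=M(\sigma+Lc_*)$ and $\theta=k/(4\bar\sigma^2)$, so that $\theta c_*^2=2\xi$. Up to
time $T$,
\[
\|\Lambda^{1/2}\Sigma\|_{L_2}^2\le\min\{\bar\sigma^2,\ 2M^2\sigma^2+kX\}.
\]
By \eqref{diss} and \eqref{ito}, $X$ then has drift at most $2M^2\sigma^2-kX$, and its quadratic
variation grows at rate at most $4\bar\sigma^2X$. So $e^{\theta X}$ has drift at most
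\[
\theta e^{\theta X}\bigl(2M^2\sigma^2-\tfrac k2X\bigr)\le6\theta M^2\sigma^2,
\]
because $\theta X\le1$ whenever the bracket is positive. The stochastic integral stopped at $T$
has a bounded integrand, and $X(T)\ge c_*^2$ if $T<\infty$. Therefore
\[
(e^{2\xi}-1)P(T\le t)\le E\bigl(e^{\theta X(t\wedge T)}-1\bigr)
\le e^{\theta X(0)}-1+6\theta M^2\sigma^2t .
\]
By convexity, $e^{\theta X(0)}-1\le(e^{2\xi}-1)X(0)/c_*^2$. Moreover
$e^{2\xi}-1\ge2\xi e^\xi=\theta c_*^2e^\xi$ and $X(0)\le M^2\|u_0\|^2$. Dividing by $e^{2\xi}-1$
proves the theorem.
\end{proof}

\begin{remark}\label{remT}
In \cite[Theorem 3.1]{St2} the quantity $c_*^{-2}(\|u_0\|^2+4\sigma^2/\kappa_*)$, with the radius
$c_*$ defined there, is claimed to bound $P(T<\infty)$. Theorem \ref{stoch} gives a bound of this
form, with the factor $M^2$, up to time $2e^\xi/(3k)$, and for all times if $\sigma=0$.

In general the time horizon cannot be removed, for the reason familiar from the
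Ornstein--Uhlenbeck process (compare \cite{HH1}). Let $f$ be globally Lipschitz, $U=\R$ and
$\Sigma_0\equiv\delta\chi$, with $\delta>0$ and $0\ne\chi\in C_c^\infty(\R)$. On $\{T=\infty\}$
the solution is bounded in $L^2(\operatorname{supp}\chi)$. Testing \eqref{SPDE} with $\chi$ shows
that on this event the increments $W(j+1)-W(j)$, $j\in\mathbb N$, are bounded. Hence
$P(T<\infty)=1$, whatever the radius. For $u_0=0$ the claimed bound is $O(\delta^2)$.
\end{remark}

\section{Proof of Lemma \ref{lem} and Proposition \ref{counter}}\label{secWave}

\subsection{Proof of Lemma \ref{lem}}

(i) Differentiating $r=f(\hv)/p$ gives the Riccati equation
\begin{equation}\label{riccati}
r_x=r^2-cr+f'(\hv).
\end{equation}
The polynomial $y^2-cy+f'(1)$ has one negative root and one root $\gamma_+>c$. Fix
$\varepsilon>0$. There is $\delta>0$ such that, for all large $x$, we have $r>0$ and
\[
r_x\le-\delta\ \text{ if } r\le\gamma_+-\varepsilon,\qquad
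r_x\ge\delta r^2\ \text{ if } r\ge\gamma_++\varepsilon .
\]
In the first case $r$ would reach $0$, and in the second it would blow up at a finite $x$. So
neither case occurs, and $r(+\infty)=\gamma_+$. The same argument for $-r(-x)$ shows that
$r(-\infty)$ is the negative root $\gamma_-$ of $y^2-cy+f'(0)$.

By \eqref{riccati}, $r_x\to0$ at $\pm\infty$. This gives the limits of $q=2r_x-f'(\hv)$. The
logarithmic derivative $c-s-r$ of $e^{-sx}p$ has a positive limit at $-\infty$ and a negative
limit at $+\infty$. Together with the boundedness of $r$ and $r_x$, this gives the decay.

(ii) By \eqref{riccati}, $r_{xx}=(2r-c)r_x+f''(\hv)p$, and hence
\[
\bigl(r_x\,e^{-cx}p^2\bigr)_x=f''(\hv)\,e^{-cx}p^3 .
\]
By (A3) the function $r_xe^{-cx}p^2$ first increases and then decreases, both strictly. It
vanishes at $\pm\infty$, so it is positive. Thus $r_x+(r-s)^2$ is continuous and positive, and its
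limits $(\gamma_\pm-s)^2$ are positive too.

(iii) For $\phi\in V$, an integration by parts gives
\[
\|B_s\phi\|^2=\int\phi_x^2+\bigl(r_x+(r-s)^2\bigr)\phi^2\,dx\ge\|\phi_x\|^2+\lambda_s\|\phi\|^2 .
\]
So $B_s:V\to H$ is injective with closed range. A function $h\in H$ is orthogonal to the range
exactly when $h_x=(s-r)h$, that is, when $h$ is a multiple of $e^{(s-c)x}p$. \qed

\subsection{Proof of Proposition \ref{counter}}

Use the variable $\tau=1+9v\in[1,10]$, and let
\[
\Pi(\tau)=\frac{(\tau-1)(10-\tau)}{\tau}=11-\tau-\frac{10}\tau,
\qquad\text{so that}\quad f=\tfrac19\Pi\,(c-\Pi').
\]
Let $\tau(x)$ solve $\tau_x=\Pi(\tau)$ with $\tau(0)=2$. Then $\hv=(\tau-1)/9$ increases from $0$
to $1$ and $c\hv_x-\hv_{xx}=f(\hv)$. So $\hv$ is the wave, with $9p=\Pi(\tau)$ and
$r=c-\Pi'(\tau)$.

The factor $c-\Pi'=c+1-10/\tau^2$ is increasing and vanishes at
$\tau_a=\sqrt{10/(c+1)}\in(1,1.2)$. The three zeros of $f$ are simple, so (A1) holds. Condition
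(A2) follows from $\int_0^1f=c\|p\|^2$. Next,
\[
f''=9\bigl((c-3\Pi')\Pi''-\Pi\Pi'''\bigr)=180\,\tau^{-5}(60-33\tau-c\tau^2).
\]
The last factor is decreasing. It is positive at $\tau_a$, since $33\tau_a<40$ and
$c\tau_a^2<10$, and it is negative at $10$. This proves (A3).

(i) Let $h$ be a smooth function on $[1,10]$, and put $u=h(\tau)\Pi(\tau)\in V$. Integrating by
parts with $\cL p=0$, and substituting $dx=d\tau/\Pi$, we find
\[
-\langle\cL u,u\rangle=\int_1^{10}\bigl(h'^2\Pi^3+c\,hh'\,\Pi^2\bigr)\,d\tau,
\qquad 9\langle u,p\rangle=\int_1^{10}h\Pi\,d\tau .
\]
Write $J_{ij}=\int_1^{10}\Pi^i\tau^{-j}\,d\tau$ and $\ell=\log10=2.302585\ldots$. Expanding the
powers of $\Pi$ gives the exact values
\begin{gather*}
J_{10}=49.5-10\ell,\qquad J_{11}=11\ell-18,\qquad J_{22}=60.3-22\ell,\\
J_{23}=1.7325+\ell,\qquad J_{34}=9.09315-\ell .
\end{gather*}
Choose $h=1/\tau-\bar h$ with $\bar h=J_{11}/J_{10}<0.28$. Then $\langle u,p\rangle=0$, and for
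$c\ge6$
\[
-\langle\cL u,u\rangle=J_{34}-c\,(J_{23}-\bar hJ_{22})<6.8-c\,(4.03-0.28\cdot9.65)<0 .
\]

(ii) We have
\[
q=\Pi'^2-\Pi\Pi''-c\Pi'=1+c-\frac{40+10c}{\tau^2}+\frac{220}{\tau^3}-\frac{100}{\tau^4}.
\]
For $c=\frac{17}2$ and $\tau=2$ this equals $-\frac12$. For $c=6$, since
$0\le(\tau-1)/\tau^2\le\frac14$,
\[
q=7+\frac{20}{\tau^3}-100\Bigl(\frac{\tau-1}{\tau^2}\Bigr)^2\ge\frac34 . \qed
\]

\begin{remark}
Two steps in \cite{St2} account for these failures. In the proof of Lemma 4.2 there, a parameter
is taken large so that one integral dominates another, but the two are in general of the same
order. In the proof of Proposition 5.1 there, the term $g_{xx}$ has the wrong sign after the
integration by parts.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{slow}}\label{secMain}

Throughout this section $n=p/\|p\|$. We shall use the trivial bound
\begin{equation}\label{trivial}
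\langle\cL u,u\rangle\le-\|u\|_V^2+(1+\eta)\|u\|^2\qquad(u\in V).
\end{equation}

\subsection{Proof of Theorem \ref{main}}

Let $B=\partial_x-r$ and $D=\partial_x+r-c$. By \eqref{riccati},
\begin{equation}\label{factor}
BD=\cL,\qquad DB=\partial_x^2-c\partial_x-q,\qquad Dn=0 .
\end{equation}
Let $\psi$ be the multiple of $e^{-cx}p$ with $\langle\psi,n\rangle=1$. By Lemma \ref{lem}(iii)
with $s=0$, every $u\in H$ has a unique decomposition
\[
u=y+\alpha n,\qquad y=B\phi,\qquad \phi\in V,\qquad \alpha=\langle u,\psi\rangle .
\]
In the coordinate $\phi$, the operator $\cL$ becomes $DB$. Its potential $q$ may be negative on a
bounded set, but a weight can add $c^2/4$ to it there, and $q+c^2/4$ is positive.

\smallskip\noindent
{\bf Step 1: the weight.} Fix $k_1\in(k,\kappa_0)$. The set $A=\{q<k_1\}$ is bounded by Lemma
\ref{lem}(i). Put $g(x)=\frac c2\,|A\cap(-\infty,x]|$. Then $0\le g\le\frac c2|A|$, and by
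\eqref{kappa0}, almost everywhere,
\[
q+cg_x-g_x^2=q+\tfrac{c^2}4 1_A\ge k_1 .
\]
Let $z=e^{-g}\phi$. For $\phi\in H^{2,2}(\R)$, an integration by parts gives
\[
\langle DB\phi,e^{-2g}\phi\rangle=-\int z_x^2+(q+cg_x-g_x^2)z^2\,dx\le-\|z_x\|^2-k_1\|z\|^2 .
\]
Since $y=e^g(z_x+(g_x-r)z)$, the Cauchy--Schwarz inequality gives
\[
\|y\|^2\le K\bigl(\|z_x\|^2+(k_1-k)\|z\|^2\bigr),\qquad
K=e^{c|A|}\Bigl(1+\frac{\|g_x-r\|_\infty^2}{k_1-k}\Bigr).
\]
Therefore
\begin{equation}\label{phi}
\langle DB\phi,e^{-2g}\phi\rangle\le-k\|z\|^2-K^{-1}\|y\|^2 .
\end{equation}

\smallskip\noindent
{\bf Step 2: the norm.} Put $\mu=m\|p\|^2$ and $\delta=\mu-k>0$. Define
\[
\|u\|_*^2=2\bigl(\|y\|^2+N\|z\|^2+\alpha^2\bigr),\qquad
N=K\Bigl(1+\eta+k+\frac{\mu^2}{2\delta}\Bigr).
\]
Clearly $\|u\|\le\|u\|_*$. Since $\|z\|^2\le\|\phi\|^2\le\|y\|^2/\lambda_0$, we also have
$\|u\|_*\le M\|u\|$ with
\[
M^2=2(1+N/\lambda_0)(1+\|\psi\|)^2+2\|\psi\|^2 .
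\]
Write $Yu=y$ and $Su=\phi$, as bounded operators on $H$. The operator of the norm is
\[
\Lambda=2\bigl(Y^*Y+NS^*e^{-2g}S+\langle\cdot,\psi\rangle\psi\bigr).
\]
Since $n,\psi\in V$, both $Y$ and $Y^*$ are bounded on $V$. From $SB\phi=\phi$ for all $\phi\in V$
we get $(S^*h)_x=-h-rS^*h$, so $S^*$ is bounded from $H$ to $V$. Hence $\Lambda$ is bounded on
$V$.

\smallskip\noindent
{\bf Step 3: the inequality.} Both sides of \eqref{gap} are continuous on $V$, so we may assume
$u\in H^{2,2}(\R)$. Then $y$ and $\phi$ belong to $H^{2,2}(\R)$ as well. By \eqref{factor},
$\cL u=\cL y=B(DB\phi)$. So the coordinates $(y,\phi,\alpha)$ of $\cL u-m\langle u,p\rangle p$ are
\[
\bigl(\cL y,\ DB\phi,\ -\mu(\alpha+\langle y,n\rangle)\bigr).
\]
Use \eqref{trivial}, \eqref{phi} and
$\mu|\alpha|\,\|y\|\le\frac\delta2\alpha^2+\frac{\mu^2}{2\delta}\|y\|^2$. By the choice of $N$,
\begin{align*}
\tfrac12\bigl\langle\cL u-m\langle u,p\rangle p,\Lambda u\bigr\rangle
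&=\langle\cL y,y\rangle+N\langle DB\phi,e^{-2g}\phi\rangle-\mu\alpha^2-\mu\alpha\langle y,n\rangle\\
&\le-k\bigl(\|y\|^2+N\|z\|^2+\alpha^2\bigr)-\|y\|_V^2-\tfrac\delta2\alpha^2 .
\end{align*}
Finally, $\|u\|_V^2\le(\frac12+\|n\|_V^2/\delta)(2\|y\|_V^2+\delta\alpha^2)$. This proves
\eqref{gap} with $\kappa_1=(\frac12+\|n\|_V^2/\delta)^{-1}$. \qed

\subsection{Proof of Theorem \ref{slow}}

Let $\lambda=\lambda_{c/2}=\kappa+c^2/4$, and let $w$ be $e^{-cx/2}p$ normalized in $H$. Put
$G=\partial_x+r-c/2$. Then $Gw=0$ and $Gn=\frac c2n$, and by \eqref{riccati}
\[
-\langle\cL u,u\rangle=\|Gu\|^2-\tfrac{c^2}4\|u\|^2\qquad(u\in V).
\]
By Lemma \ref{lem}(iii), $u-\langle u,w\rangle w=B_{c/2}\phi$ for some $\phi\in V$. An integration
by parts gives
\[
\|B_{c/2}\phi\|^2=-\langle Gu,\phi\rangle\le\lambda^{-1/2}\|Gu\|\,\|B_{c/2}\phi\| .
\]
This is the Poincar\'e inequality
\begin{equation}\label{poincare}
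\|Gu\|^2\ge\lambda\bigl(\|u\|^2-\langle u,w\rangle^2\bigr).
\end{equation}
For $u=n$ it yields $\|w-\langle w,n\rangle n\|^2=1-\langle n,w\rangle^2\le c^2/(4\lambda)$. Hence,
for every $u\in V$, we have
$|\langle u,w\rangle|\le|\langle u,n\rangle|+\frac{c}{2\sqrt\lambda}\|u\|$. Since
$c^2/4=\varepsilon^2\kappa$, it follows that
\[
\lambda\langle u,w\rangle^2\le\frac\lambda{1-\varepsilon}\langle u,n\rangle^2
+\varepsilon\kappa\|u\|^2 .
\]
Inserting this into \eqref{poincare}, we obtain
\[
\langle\cL u,u\rangle\le-\kappa'\|u\|^2+\frac\lambda{1-\varepsilon}\langle u,n\rangle^2 .
\]
Multiply this inequality by $1-\kappa_*'$, multiply \eqref{trivial} by $\kappa_*'$, and add. The
terms in $\|u\|^2$ cancel, and what remains is \eqref{claim} with the constants $\kappa_*'$ and
$C_*'$. If $c=0$, then $\kappa=\lambda_0>0$ by Lemma \ref{lem}(ii), $\varepsilon=0$, and the
constants reduce to \eqref{printed}. \qed

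\end{document}
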